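\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title[Lower Bounds for the Cubic-to-Tetragonal Transformation]{On the Lower Scaling Bounds for the Cubic-to-Tetragonal Phase Transformation: A Proof by Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower scaling bounds of R\"uland and Tribuzio for the geometrically linearized cubic-to-tetragonal phase transformation with affine displacement boundary data. The proof combines finite differences along the edges and diagonals of a cube with a pointwise inequality for the phase indicators at the corners of a rectangle. It uses no Fourier analysis and also applies to elastic energies with any growth exponent $p\geq 1$.
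\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A shape-memory alloy which transforms from a cubic to a tetragonal lattice has three variants of martensite. All three are needed to fill a region surrounded by austenite, and they can be arranged as twins within twins \cite{B}. R\"uland and Tribuzio \cite{RT} quantified the cost of such microstructures. If interfaces carry a small weight $\epsilon$, the energy is at least of order $\epsilon^{1/2}$, whereas for boundary data which are simple laminates the lower bound is $\epsilon^{2/3}$.

The aim of this note is to derive these bounds, in their full generality, from the fundamental theorem of calculus and the triangle inequality.

\subsection{The model}

Let $\Omega\subset\R^3$ be an open, bounded Lipschitz domain and let $e_1,e_2,e_3$ be the standard basis of $\R^3$. The stress-free strains are
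\[
K:=\{e^{(1)},e^{(2)},e^{(3)}\},\qquad e^{(j)}:=Id-3\,e_j\otimes e_j .
\]
A map $\chi\in BV(\Omega;K)$ and a matrix $F\in\conv(K)$ can be written uniquely as
\[
\chi=\sum_{j=1}^3\chi_je^{(j)},\qquad F=\sum_{j=1}^3\lambda_je^{(j)},
\]
with \emph{phase indicators} $\chi_j\in BV(\Omega;\{0,1\})$ and \emph{volume fractions} $\lambda_j\in[0,1]$ such that $\sum_j\chi_j=\sum_j\lambda_j=1$. With $e(M):=\frac12(M+M^t)$, the energy of a displacement $u$ and a phase arrangement $\chi$ is
\[
E_\epsilon(u,\chi):=\int_\Omega|e(\nabla u)-\chi|^2dx+\epsilon|D\chi|(\Omega),
\]
and the displacements with boundary datum $F$ form the class
\[
\mathcal A_F:=\{u\in H^1_{loc}(\R^3;\R^3):\ u(x)=Fx+b\text{ in }\R^3\setminus\overline\Omega\text{ for some }b\in\R^3\}.
\]
The first order lamination hull $K^{(1)}$ consists of the three edges of the triangle $\conv(K)$, and the second order hull $K^{(2)}$ is the whole triangle (see \cite[Section 2]{RT}). We use this only as terminology.

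\subsection{Lower bounds}

We start with austenite boundary data. The following is the main result of \cite{RT} (Theorem 1 there).

\begin{thm}\label{thm:zero}
Let $\Omega\subset\R^3$ be an open, bounded Lipschitz domain. There are $c,\epsilon_0>0$, depending only on $\Omega$, such that for all $\epsilon\in(0,\epsilon_0)$
\[
\inf_{\chi\in BV(\Omega;K)}\ \inf_{u\in H^1_0(\Omega;\R^3)}E_\epsilon(u,\chi)\geq c\,\epsilon^{\frac12}.
\]
\end{thm}

It is a special case of the next statement, which is \cite[Theorem 2]{RT} with an explicit dependence on $F$.

\begin{thm}\label{thm:general}
Let $\Omega\subset\R^3$ be an open, bounded Lipschitz domain. There are $c,\epsilon_0>0$, depending only on $\Omega$, such that the following holds for all $\epsilon\in(0,\epsilon_0)$, $\chi\in BV(\Omega;K)$ and $u\in\mathcal A_F$.
\begin{itemize}
\item[(i)] If $F\in K^{(2)}\setminus K^{(1)}$, that is, if all $\lambda_j$ are positive, then
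\[
E_\epsilon(u,\chi)\geq c\,\big(\min_j\lambda_j\big)^4\,\epsilon^{\frac12}.
\]
\item[(ii)] If $F\in K^{(1)}\setminus K$, so that all $\lambda_j$ are less than one, then
\[
E_\epsilon(u,\chi)\geq c\,\big(1-\max_j\lambda_j\big)^2\,\epsilon^{\frac23}.
\]
\end{itemize}
\end{thm}

The idea behind (i) is as follows. Suppose that the energy is much smaller than $\epsilon^{1/2}$ and put $L=\epsilon^{1/4}$. We show that a typical segment of length $L$ parallel to $e_j$ meets the $j$-th variant in the proportion $\lambda_j$. We also show that the alternating sum of $\chi_1$ over the corners of a typical rectangle with sides $se_2$ and $te_3$, where $s,t<L$, is zero. Now start in the first variant. By the first property, with probability about $\lambda_2\lambda_3$ the step $se_2$ leads to the second variant and the step $te_3$ leads to the third. But then the alternating sum is at least one, which contradicts the second property.

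The upper bound constructions of \cite{RT} are independent of these theorems, and we do not revisit them.

\subsection{Relation to the literature}

The proof in \cite{RT} follows the Fourier localization scheme of \cite{RT21}. It starts from the Fourier representation and the coercivity of the elastic energy due to Kn\"upfer, Kohn and Otto \cite{KKO13}, and decomposes the phase indicators along the six twinning normals. It then estimates a trilinear quantity from \cite{KKO13} by means of cancellations, the Marcinkiewicz multiplier theorem and two conical localizations. Machill and R\"uland \cite{MR25} developed the Fourier method further for wells of staircase type in linearized elasticity. None of these tools is needed below, although the triple product in \eqref{eq:corner} plays a role similar to that of the trilinear quantity.

Real-space lower bounds for two wells go back to Kohn and M\"uller \cite{KM94}; see also Chan and Conti \cite{CC15} and, for linearized elasticity in general domains, Conti and Misiats \cite{CM26}. From this line of work we take the idea of integrating along directions in which the wells agree, in order to show that the displacement stays close to its boundary datum. Part (ii) needs nothing beyond this standard argument. For second order data, the closest real-space works are those of Lorent \cite{L01} and of Hofmann, Machill and R\"uland \cite{HMR26}. They treat a planar three-well problem without gauge invariance by selecting good rows and rectangles, and the two length scales used below already appear there. In \cite{HMR26} the extension to models with gauges is named as a goal.

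Our other source is the rigidity theory of the cubic-to-tetragonal transformation, due to Dolzmann and M\"uller \cite{DM95}, Capella and Otto \cite{CO09,CO12} and Simon \cite{S21}. There, wave equations for the strains, in particular along the diagonals of the cube, are combined with the constraints on the values of the phase indicators. Lemma \ref{lem:v} is a finite difference relative of these equations. What we add is the third order estimate \eqref{eq:third} and its use through the inequality \eqref{eq:corner}. Together they give the lower bound without identifying any twins.

\subsection{Outline of the article}

Section \ref{sec:not} fixes the notation. In Section \ref{sec:lower} we estimate first the displacement and then the phase indicators, and deduce an interpolation inequality from which both theorems follow.

\section{Notation and Preliminaries}\label{sec:not}

After a translation we may fix $R\in(0,1]$ with $(0,2R)^3\subset\Omega$. We set
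\[
Q:=(0,R)^3,\qquad U_j:=\{x\in(0,2R)^3:\ x_j<R\}\supset Q .
\]
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $\Omega$, and $\|\cdot\|$ for the norm of $L^1(\R^3)$. Differences and averages along segments are denoted by
\[
\Delta_yf(x):=f(x+y)-f(x),\qquad M_j^hf(x):=\frac1h\int_0^hf(x+\tau e_j)\,d\tau .
\]
The operators $\Delta_y$ commute and satisfy
\begin{equation}\label{eq:rules}
\|\Delta_yf\|\leq2\|f\|,\qquad\|(\Delta_y-\Delta_z)f\|=\|\Delta_{y-z}f\| .
\end{equation}
We use two forms of the fundamental theorem of calculus, both of which extend from smooth functions by approximation. For $v\in W^{1,1}(\R^3;\R^3)$, $\xi\in\R^3$ and $h\in\R$,
\begin{equation}\label{eq:ftc}
\Delta_{h\xi}(\xi\cdot v)(x)=\int_0^h\xi\cdot e(\nabla v)(x+\tau\xi)\,\xi\,d\tau\quad\text{for a.e. }x .
\end{equation}
For $f\in BV(\Omega)$ and $0<h\leq R$,
\begin{equation}\label{eq:bv}
\|f-M_j^hf\|_{L^1(U_j)}\leq h\,|Df|(\Omega).
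\end{equation}

\section{The Lower Bound: Finite Difference Estimates}\label{sec:lower}

Throughout this section we fix $F\in\conv(K)$, $u\in\mathcal A_F$ and $\chi\in BV(\Omega;K)$, and put
\[
v(x):=u(x)-Fx-b,\qquad\delta:=\int_\Omega|e(\nabla u)-\chi|\,dx,\qquad P:=|D\chi|(\Omega).
\]
Then $v\in W^{1,1}(\R^3;\R^3)$, and $v$ and $\nabla v$ vanish a.e.\ outside $\Omega$. In $\Omega$ we have
\begin{equation}\label{eq:strain}
e(\nabla v)=3\diag(\lambda_1-\chi_1,\lambda_2-\chi_2,\lambda_3-\chi_3)+\big(e(\nabla u)-\chi\big).
\end{equation}
Since the $j$-th diagonal entry of $\chi$ is $1-3\chi_j$, we also have $|D\chi_j|(\Omega)\leq P$.

\subsection{The displacement}

We first apply \eqref{eq:ftc} along the diagonals of the cube.

\begin{lem}\label{lem:v}
We have $\|v\|\lesssim\delta$. Moreover, for all $L>0$ and $h_1,h_2,h_3\in[0,L]$,
\begin{equation}\label{eq:third}
\|\Delta_{h_1e_1}\Delta_{h_2e_2}\Delta_{h_3e_3}v\|\lesssim L\delta .
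\end{equation}
\end{lem}

\begin{proof}
Let $d\in\{-1,1\}^3$. These vectors span $\R^3$, so it suffices to prove both bounds for $d\cdot v$. The first matrix on the right of \eqref{eq:strain} is diagonal and trace-free, hence it does not contribute to $d\cdot e(\nabla v)d$. Thus \eqref{eq:ftc} gives
\begin{equation}\label{eq:diag}
\|\Delta_{hd}(d\cdot v)\|\leq3|h|\,\delta\qquad\text{for all }h\in\R,\ d\in\{-1,1\}^3 .
\end{equation}
For $h=\diam(\Omega)$ the functions $v$ and $v(\cdot+hd)$ have disjoint supports, so the left-hand side equals $2\|d\cdot v\|$. This proves the first bound.

For the second, let $d^j:=d-2d_je_j$ be the vector $d$ with its $j$-th sign reversed, and set $y_j:=h_je_j$ and $z_j:=-\frac12h_jd_j\,d^j$. Then
\[
y_j-z_j=\tfrac12h_jd_j\,d,\qquad d=d^1+d^2+d^3 .
\]
By the first identity, \eqref{eq:rules} and \eqref{eq:diag}, we have $\|(\Delta_{y_j}-\Delta_{z_j})(d\cdot v)\|\leq\frac32L\delta$. We may therefore replace $\Delta_{y_j}$ by $\Delta_{z_j}$, one factor at a time, at a cost of at most $4\cdot\frac32L\delta$ each. Using the second identity afterwards, we obtain
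\begin{align*}
\|\Delta_{y_1}\Delta_{y_2}\Delta_{y_3}(d\cdot v)\|
&\leq18L\delta+\|\Delta_{z_1}\Delta_{z_2}\Delta_{z_3}(d\cdot v)\|\\
&\leq18L\delta+4\sum_{j=1}^3\|\Delta_{z_j}(d^j\cdot v)\|\leq36L\delta .
\end{align*}
The last step is \eqref{eq:diag} for $d^j$, which is parallel to $z_j$.
\end{proof}

\subsection{The phase indicators}

Applying \eqref{eq:ftc} along the edges of the cube transfers these two bounds to the phase indicators.

\begin{lem}\label{lem:chi}
Let $\{i,j,k\}=\{1,2,3\}$, $0<\ell\leq L\leq R$ and $s,t\in(0,L)$. Then
\begin{align}
\|M_j^L\chi_j-\lambda_j\|_{L^1(Q)}&\lesssim\frac{\delta}{L},\label{eq:mean}\\
\|\Delta_{se_j}\Delta_{te_k}\chi_i\|_{L^1(Q)}&\lesssim\ell P+\frac{L\delta}{\ell}.\label{eq:mixed}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:ftc} with $\xi=e_j$ and by \eqref{eq:strain}, for every $j$ and $0<h\leq R$,
\begin{equation}\label{eq:axis}
\Big\|M_j^h\chi_j-\lambda_j+\frac1{3h}\Delta_{he_j}v_j\Big\|_{L^1(U_j)}\leq\delta .
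\end{equation}
With $h=L\leq1$ and $\|v\|\lesssim\delta$ this gives \eqref{eq:mean}. With $h=\ell$, the index $i$ and \eqref{eq:bv}, it gives
\[
\chi_i=\lambda_i-\frac1{3\ell}\Delta_{\ell e_i}v_i+\rho\quad\text{in }U_i,\qquad\|\rho\|_{L^1(U_i)}\leq\ell P+\delta .
\]
We apply $\Delta_{se_j}\Delta_{te_k}$ at points of $Q$, which involves only values in $U_i$. The constant $\lambda_i$ drops out, and
\[
\|\Delta_{se_j}\Delta_{te_k}\chi_i\|_{L^1(Q)}\leq\frac1{3\ell}\|\Delta_{\ell e_i}\Delta_{se_j}\Delta_{te_k}v\|+4(\ell P+\delta).
\]
Now \eqref{eq:mixed} follows from \eqref{eq:third} and $\ell\leq L$.
\end{proof}

\subsection{An interpolation inequality}

We can now carry out the argument sketched in the introduction.

\begin{prop}\label{prop:interp}
For every $L\in(0,R]$,
\begin{equation}\label{eq:interp}
\big(\min_j\lambda_j\big)^2\lesssim\frac\delta L+L^2P
\qquad\text{and}\qquad
1-\max_j\lambda_j\lesssim\frac\delta L+LP .
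\end{equation}
\end{prop}

\begin{proof}
One of the variants occupies at least a third of $Q$. As Lemma \ref{lem:chi} holds for every ordering of the indices, we may assume that $\int_Q\chi_1\,dx\geq\frac13|Q|$.

For $s,t\in(0,L)$ and a.e.\ $x\in Q$ we have
\begin{equation}\label{eq:corner}
\chi_1(x)\,\chi_2(x+se_2)\,\chi_3(x+te_3)\leq|\Delta_{se_2}\Delta_{te_3}\chi_1(x)| .
\end{equation}
Indeed, the left-hand side is $0$ or $1$. If it is $1$, then $\chi_1(x)=1$ and $\chi_1(x+se_2)=\chi_1(x+te_3)=0$, so the right-hand side equals $1+\chi_1(x+se_2+te_3)$.

We integrate \eqref{eq:corner} over $Q$, average over $s,t\in(0,L)$ and use \eqref{eq:mixed} with $\ell=L^2\leq L$. This yields
\[
\int_Q\chi_1\,(M_2^L\chi_2)\,(M_3^L\chi_3)\,dx\lesssim L^2P+\frac\delta L .
\]
All factors take values in $[0,1]$. By \eqref{eq:mean}, replacing the two averages by $\lambda_2$ and $\lambda_3$ therefore changes the integral by at most a constant times $\delta/L$. Hence
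\[
\tfrac13|Q|\,\lambda_2\lambda_3\leq\lambda_2\lambda_3\int_Q\chi_1\,dx\lesssim L^2P+\frac\delta L,
\]
which proves the first inequality. The second follows from \eqref{eq:bv} and \eqref{eq:mean}:
\[
\tfrac13|Q|\,(1-\lambda_1)\leq\|\chi_1-\lambda_1\|_{L^1(Q)}
\leq\|\chi_1-M_1^L\chi_1\|_{L^1(Q)}+\|M_1^L\chi_1-\lambda_1\|_{L^1(Q)}
\lesssim LP+\frac\delta L .\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:zero} and \ref{thm:general}}

It remains to choose $L$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
In case (i) let $m:=2$ and $\kappa:=(\min_j\lambda_j)^2$. In case (ii) let $m:=1$ and $\kappa:=1-\max_j\lambda_j$. Let $\epsilon<\epsilon_0:=R^4$, and put
\[
L:=\epsilon^{\frac1{m+2}}\leq R,\qquad X:=L^{-2}E_\epsilon(u,\chi).
\]
The Cauchy--Schwarz inequality gives $\delta/L\leq|\Omega|^{1/2}X^{1/2}$, and $\epsilon P\leq E_\epsilon(u,\chi)$ gives $L^mP\leq X$. Hence \eqref{eq:interp} implies $\kappa\lesssim X^{1/2}+X$. Since $\kappa\leq1$, it follows that $\kappa^2\lesssim X$, that is,
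\[
\kappa^2\,\epsilon^{\frac2{m+2}}\lesssim E_\epsilon(u,\chi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Extended by zero, every $u\in H^1_0(\Omega;\R^3)$ belongs to $\mathcal A_0$. As $0=\frac13(e^{(1)}+e^{(2)}+e^{(3)})$, Theorem \ref{thm:general}(i) applies with $\lambda_1=\lambda_2=\lambda_3=\frac13$.
\end{proof}

\begin{rmk}[Other growth exponents]
Proposition \ref{prop:interp} involves only the $L^1$ norm of $e(\nabla u)-\chi$, and its proof needs only $u\in W^{1,1}_{loc}$. Let $1\leq p<\infty$ and let $E_\epsilon^{(p)}$ be the energy with elastic part $\int_\Omega|e(\nabla u)-\chi|^pdx$, defined for $u\in W^{1,p}_{loc}$ with the same boundary condition. For $\epsilon<R^{p+2}$, take $L:=\epsilon^{1/(m+p)}$ and $X:=L^{-p}E^{(p)}_\epsilon(u,\chi)$ in the proof above. H\"older's inequality then gives $\kappa\lesssim X^{1/p}+X$, and so
\[
E^{(p)}_\epsilon(u,\chi)\geq c(\Omega,p)\,\kappa^p\,\epsilon^{\frac p{m+p}} .
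\]
For $m=2$ this is the exponent obtained in \cite{HMR26} for a three-well problem without gauges.
\end{rmk}

\end{document}
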